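# Short proofs of the Jackson–Lee theorems on monoid varieties

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

All varieties are varieties of monoids. A word $w$ is an *isoterm* for a variety $\mathbb V$ if $\mathbb V$ satisfies no identity $w\approx w'$ with $w'\ne w$. The monoid $M(w)$ is the Rees quotient of the free monoid by the ideal of non-factors of $w$. The *Zimin words* are $z_1=x_1$ and $z_{m+1}=z_mx_{m+1}z_m$.

Jackson and Lee [5] proved the following theorems.

**Theorem A.** *If $xyxy$ is an isoterm for $\mathbb V$, then the power set of $\mathbb N$ order-embeds in the subvariety lattice of $\mathbb V$. In particular, the nine-element monoid $M(xyxy)$ generates a variety with $2^{\aleph_0}$ subvarieties.*

**Theorem B.** *The same embedding exists if all Zimin words are isoterms for $\mathbb V$. In particular, every inherently nonfinitely based finite monoid generates a variety with $2^{\aleph_0}$ subvarieties.*

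**Theorem C.** *The six-element monoid $E^1$ generates a variety with exactly $\aleph_0$ subvarieties, all finitely based. (The monoid and the full lattice are given in Section 5.)*

### Previous work

The first finite monoids generating varieties with continuum many subvarieties are due to Jackson and McKenzie [6].

The proofs of Theorems A and B in [5] use chains of overlapping letters with markers at both ends. Each has two substantial steps. One shows that these words are isoterms. The other follows a substitution along the chain, letter by letter. Theorem B also needs a recursive factorization of the Zimin words.

Gusev [2, 3] and Jackson and Zhang [7] later found large families of subvarieties in more restricted settings. Glasson [1] proved the analogue of Theorem A for $xyyx$, and Gusev [4] proved it for $xxyy$. The argument in [4] is the shortest of this kind that I know. It uses words of quadratic length, a lemma on the recursively defined depth of a letter, and a known identity basis of $M(xxyy)$.

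### What is new

The contribution is the proofs, chiefly that of Theorem A.

- **Theorem A** is reduced to the fact that no cycle is a proper induced subgraph of another cycle. Both substantial steps of [5] disappear. No long word is shown to be an isoterm, there is no induction, and no identity basis is needed.
- **Theorem B** follows from two counts, one giving $n\le k$ and the other $k\le n$. This scheme and the second count appear in [4]. Here the number of occurrences of one letter replaces depth, and a single substitution handles the Zimin words.
- **Theorem C** keeps the normal form of Lee and Li [8] and the square-swapping idea of [5]. It no longer uses the earlier subvariety classifications or Almeida's exclusion theorems, on which [5] relies.

Section 6 shows that the proof of Theorem A also gives the theorems of Glasson and Gusev.

Apart from Birkhoff's completeness theorem, the only substantial result quoted is M. Sapir's characterization of inherently nonfinitely based finite semigroups. As in [5], it serves only to deduce the second sentence of Theorem B from the first.

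## 2. Conventions

The empty word is $1$, and substitutions may send letters to $1$. The word $u[x,y,\dots]$ is obtained from $u$ by deleting all letters except those listed. An identity of $\mathbb V$ remains one after deleting letters. Factors and renamings of isoterms are isoterms.

To *apply* $p\approx q$ to a word is to replace a factor $\theta(p)$ by $\theta(q)$, or conversely, for some substitution $\theta$. By Birkhoff's theorem, $u\approx v$ follows from a set of identities exactly when finitely many applications of them turn $u$ into $v$. We write $\mathbb V\{\Sigma\}$ for the subvariety of $\mathbb V$ defined by $\Sigma$.

We use the standard test for independence of identities.

**Lemma 1.** *Suppose that, for all sufficiently large $k$, we have an identity $p_k\approx q_k$ and a set of words $W_k$ such that:*

- **(a)** *$p_k\in W_k$ and $q_k\notin W_k$;*
- **(b)** *if $u\in W_k$ and $\mathbb V\models u\approx v$, then $v\in W_k$;*
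- **(c)** *for $n\ne k$, applying $p_n\approx q_n$ never changes a word of $W_k$.*

*Then the power set of $\mathbb N$ order-embeds in the subvariety lattice of $\mathbb V$, which therefore has cardinality $2^{\aleph_0}$.*

*Proof.* A deduction that starts at $p_k$ and uses only the identities of $\mathbb V$ and the $p_n\approx q_n$ with $n\ne k$ stays in $W_k$. Hence $\mathbb V\{p_n\approx q_n: n\notin S\}$ satisfies $p_k\approx q_k$ exactly when $k\notin S$. This gives the embedding. The upper bound holds because there are only countably many identities. ∎

## 3. Proof of Theorem A

Call a word *double* if each of its letters occurs exactly twice. Its *interlacement graph* $G(u)$, the classical circle graph of a chord diagram, has the letters of $u$ as vertices. Two letters $x,y$ are adjacent when $u[x,y]$ is $xyxy$ or $yxyx$.

For $n\ge4$, close up the chain pattern of [5] by putting
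$$c_n=x_1x_n\cdot x_2x_1\cdot x_3x_2\cdots x_nx_{n-1}.$$
For $i<n$, the word between the two occurrences of $x_i$ is $x_{i-1}x_{i+1}$, where $x_0=x_n$. So $G(c_n)$ is an $n$-cycle. We use Lemma 1 with
$$c_n\approx c_n^2,\qquad W_k=\{\text{double words whose graph is a $k$-cycle}\}.$$

**(a)** This is clear, since $c_k^2$ is not double.

**(b)** Let $u$ be double and $\mathbb V\models u\approx v$. Since $1$, $x$ and $x^2$ are isoterms, $v$ is double and has the same letters as $u$. Here $x^2$ is an isoterm because a nontrivial identity $x^2\approx x^m$ would give $xyxy\approx(xy)^m$. Since $xyxy$ is an isoterm, $u[x,y]=xyxy$ if and only if $v[x,y]=xyxy$. Thus $G(v)=G(u)$.

**(c)** It suffices to show that if $\theta(c_n)$ is a nonempty factor of $u\in W_k$, then $n=k$.

Both $c_n$ and $u$ are double. So no letter is repeated in $\theta(x_1)\cdots\theta(x_n)$, and each letter of the factor $\theta(c_n)$ has both of its occurrences inside that factor. Such a letter is adjacent to no letter outside the factor. As $G(u)$ is connected, $\theta(c_n)=u$.

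If some $\theta(x_i)$ had a two-letter factor $ab$, then $u=\cdots ab\cdots ab\cdots$. The letters $a,b$ would be adjacent, and the other neighbour of $a$ would also be a neighbour of $b$. This is impossible, because a cycle of length $k\ge4$ has no triangle.

So $u$ arises from $c_n$ by deleting some letters and renaming the rest injectively. The $k$-cycle is therefore an induced subgraph of the $n$-cycle, and $k=n$.

Finally, $xyxy$ is an isoterm for $M(xyxy)$: send $x,y$ to themselves and all other letters to $0$. ∎

## 4. Proof of Theorem B

**Claim.** *If $p_0,\dots,p_n$ are prefixes of $xyx$, then $w=p_0t_1p_1\cdots t_np_n$ is an isoterm for $\mathbb V$.*

Let $\mathbb V\models w\approx v$. As $1$, $x$ and $xy$ are isoterms, $v=v_0t_1v_1\cdots t_nv_n$ with all $v_i\in\{x,y\}^*$. With $x=x_1$ and $y=x_2$, a long Zimin word reads
$$xyx\,a_1\,xyx\,a_2\,xyx\cdots,$$
where the $a_i$ are letters other than $x,y$. Write $xyx=p_iq_i$ and substitute $t_i\mapsto q_{i-1}a_i$. Then $w$ becomes a prefix of a Zimin word, so $w$ and $v$ have the same image. Cutting this image at the letters other than $x,y$ gives $v_i=p_i$ for all $i$. This proves the claim.

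For $n\ge1$ put
$$d_n=x\,y_1\cdots y_n\,x\cdot t_1xy_1\cdot t_2xy_2\cdots t_nxy_n.$$
We use Lemma 1 with the identities $d_n\approx d_nx$ and the sets
$$W_k=\{\,x\,Y\,x\cdot t_1xy_1\cdots t_kxy_k : Y\text{ is a rearrangement of }y_1\cdots y_k\,\}.$$

**(a)** This is clear.

**(b)** Let $u\in W_k$ and $\mathbb V\models u\approx v$. Then $v$ has the same letters as $u$. By the claim,
$$v[x,y_j,t_1,\dots,t_k]=u[x,y_j,t_1,\dots,t_k]\quad\text{for every }j.$$
These equalities fix the position of each $y_j$ relative to the $x$'s and $t$'s, so $v\in W_k$.

**(c)** An application with $\theta(x)=1$ changes nothing. So suppose that $\theta(x)\ne1$ and that $\theta(d_n)$ is a factor of $u\in W_k$.

The letter $x$ occurs $n+2\ge3$ times in $d_n$. In $u$ it occurs $k+2$ times, never twice in a row, and all other letters occur at most twice. Hence $\theta(x)=x$ and $n\le k$.

Each $\theta(y_j)$ occurs twice in $u$, so it contains no $t_i$. Since $x\,\theta(y_1\cdots y_n)\,x$ is a factor of $u$, it follows that $\theta(y_1\cdots y_n)=Y$. No two-letter factor of $Y$ occurs twice in $u$, so each $\theta(y_j)$ has length at most one. Hence $k\le n$, and so $n=k$.

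This proves the first sentence of Theorem B. Now let $M$ be a finite monoid that is inherently nonfinitely based, meaning that it lies in no finitely based locally finite variety. It is then inherently nonfinitely based as a semigroup too. Indeed, the monoids in a finitely based locally finite semigroup variety form a finitely based locally finite monoid variety.

M. Sapir [9, Proposition 7] proved that a finite semigroup is inherently nonfinitely based if and only if all Zimin words are isoterms for it. Allowing the empty word makes no difference, since $z\approx1$ implies $z\approx z^2$. So the first sentence applies to the variety generated by $M$. ∎

## 5. Proof of Theorem C

The monoid $E^1=\{1,0,a,d,b,c\}$ has identity $1$, zero $0$, and the following products. (In [5], $d$ is written $ac$.)

| | $a$ | $d$ | $b$ | $c$ |
|---|---|---|---|---|
| $a$ | $0$ | $0$ | $0$ | $d$ |
| $d$ | $0$ | $0$ | $d$ | $d$ |
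| $b$ | $a$ | $d$ | $b$ | $b$ |
| $c$ | $a$ | $d$ | $c$ | $c$ |

Let $\mathbb E$ be the variety it generates. It satisfies
$$xyx\approx x^2yx\approx xyx^2,\qquad xy^2x\approx x^2y^2. \tag{E}$$
Indeed, all these words vanish when $x\in\{0,a,d\}$. Otherwise $x$ and $y^2$ lie in the idempotent submonoid $\{0,1,b,c\}$, where $efe=ef$.

A letter is *simple* in $u$ if it occurs exactly once. Write $u=u_0h_1u_1\cdots h_mu_m$, where $h_1,\dots,h_m$ are all the simple letters. The possibly empty words $u_i$ are the *blocks*. Let $\operatorname{ini}(w)$ be the word formed by the first occurrences of the letters of $w$. The *normal form* of $u$ is obtained by replacing each $u_i$ by $\operatorname{ini}(u_i)$ with every letter squared.

The basis and normal form are due to Lee and Li [8]. We include a proof.

**Lemma 2.** *The identities (E) define $\mathbb E$. An identity holds in $\mathbb E$ exactly when its two sides have the same normal form.*

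*Proof.* Under (E), any occurrence of a non-simple letter may be squared, and $x^2\approx x^3$. Idempotents satisfy $efe=ef$ and hence form a submonoid. So (E) reduces every word to its normal form.

Conversely, let $E^1\models u\approx v$. In the following substitutions, unmentioned letters go to $1$.

- The substitution $x\mapsto a$ shows that $u,v$ have the same letters and the same simple letters.
- The substitution $x\mapsto c$, $y\mapsto b$ gives $c$ exactly when $x$ occurs before any $y$. So $\operatorname{ini}(u)=\operatorname{ini}(v)$.
- For simple $h$, the substitution $h\mapsto a$, $x\mapsto c$, $y\mapsto b$ gives $d$ exactly when $x$ occurs before any $y$ in the suffix after $h$. So these suffixes of $u$ and $v$ have the same $\operatorname{ini}$.

Reading each of these $\operatorname{ini}$ words up to the first letter that is simple in $u$ determines the normal form. ∎

Let $e_1,e_2,e_3,\dots$ be the sequence $x,y,x,\dots$. Consider the following list of identities:
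$$\tau:\ x\approx1,\qquad \iota:\ x^2\approx x,\qquad \kappa:\ xy\approx yx,$$
$$\alpha:\ xhx\approx x^2h,\qquad \beta:\ xhx\approx hx^2,\qquad \gamma:\ xhxtx\approx xhtx,$$
$$\sigma_n:\ e_1^2h_1\cdots e_n^2h_n\,x^2y^2\approx e_1^2h_1\cdots e_n^2h_n\,y^2x^2\qquad(n\ge0),$$
$$\sigma_\infty:\ x^2y^2h\,x^2y^2\approx x^2y^2h\,y^2x^2.$$
All deductions in the rest of this section are modulo (E).

**Lemma 3.** *Every subvariety $\mathbb V$ of $\mathbb E$ is defined within $\mathbb E$ by the set $\Sigma$ of listed identities that it satisfies.*

*Proof.* Let $\mathbb V\models u\approx v$. We derive this identity from $\Sigma$.

If $u,v$ have different letters, then $\tau\in\Sigma$, so assume that they have the same letters. If $\kappa\in\Sigma$, the identity reduces to one-letter identities, each trivial or equivalent to $\iota$. If $\iota\in\Sigma$ and $\kappa\notin\Sigma$, every word $w$ reduces to $\operatorname{ini}(w)$. Moreover $\operatorname{ini}(u)=\operatorname{ini}(v)$, since otherwise deleting letters gives $\kappa$.

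We may therefore assume that $\iota,\kappa\notin\Sigma$. Then $u,v$ have the same simple letters $h_1,\dots,h_m$, in the same order.

*Step 1: give corresponding blocks the same letters.* Suppose that $x$ occurs in $u_i$ but not in $v_i$. Put new letters $h_0$ and $h_{m+1}$ at the two ends of both words. Keeping only $x$, $h=h_i$ and $t=h_{i+1}$ gives
$$x^jh\,x^kt\,x^l\approx x^rh\,t\,x^s,\qquad k\ge1,\quad r+s\ge2.$$

- If $r,s>0$, multiply by $x$ on both sides to obtain $\gamma$.
- If $s=0$, delete $t$ and multiply by $x$ on the left to obtain $\alpha$.
- If $r=0$, delete $h$ and multiply by $x$ on the right to obtain $\beta$.

In each case the identity obtained lies in $\Sigma$ and allows us to insert $x$ into $v_i$. (In the last two cases, first square an occurrence of $x$.) Repeating this on both words makes the letters of $u_i$ and $v_i$ agree for all $i$.

*Step 2: sort the blocks.* Put both words in normal form, and take the least $i$ with $u_i\ne v_i$. Then $u=p\,x^2y^2q$, where $x^2y^2$ lies in $u_i$ and $y$ precedes $x$ in $v_i$. Keeping only $x,y,h_1,\dots,h_i$ gives
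$$\mathbb V\models p'x^2y^2\approx p'y^2x^2,\qquad p'=p[x,y,h_1,\dots,h_i]. \tag{$*$}$$
We show that $\Sigma$ implies $u\approx p\,y^2x^2q$.

Suppose first that some $u_j$ with $j<i$ contains both $x$ and $y$. In $(*)$, delete $h_1,\dots,h_{i-1}$ and multiply on the left by $x^2y^2$. This gives $\sigma_\infty$. By (E) we may append $x^2y^2$ to $u_j$, make the swap using $\sigma_\infty$, and remove the appended factor.

Otherwise, let $p[x,y]$ have $n\ge0$ maximal runs of equal letters. In $p'$, some $h_j$ lies between any two consecutive runs, and $h_i$ follows the last run. Keep one such letter after each run and delete the other $h_j$. This turns $(*)$ into $\sigma_n$, up to renaming. Choosing one square from each run in $p$ shows that $\sigma_n$ makes the required swap.

Each swap reduces the number of pairs ordered differently in corresponding blocks. So finitely many swaps turn $u$ into $v$. ∎

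### The lattice

Clearly $\tau$ implies every identity. We also have
$$\iota\Rightarrow\alpha,\qquad \kappa\Rightarrow\alpha,\beta,\qquad \alpha\Rightarrow\gamma,\qquad \beta\Rightarrow\gamma,\sigma_0,\qquad \iota\ \&\ \sigma_0\Rightarrow\kappa,$$
$$\gamma\Rightarrow\sigma_1,\qquad \sigma_0\Rightarrow\sigma_1\Rightarrow\sigma_2\Rightarrow\cdots\Rightarrow\sigma_\infty.$$
The first row is immediate from (E). Under $\gamma$,
$$x^2hx^2y^2\approx x^2hxy^2x\approx x^2hy^2x\approx x^2hy^2x^2.$$
To obtain $\sigma_{n+1}$ from $\sigma_n$, interchange $x,y$ and multiply on the left by $x^2h$. To obtain $\sigma_\infty$ from $\sigma_n$ with $n\ge1$, delete $h_1,\dots,h_{n-1}$ and multiply on the left by $x^2y^2$.

By Lemma 3, a subvariety satisfying none of the seven identities $\tau,\iota,\kappa,\alpha,\beta,\gamma,\sigma_0$ belongs to the chain
$$\mathbb E\{\sigma_1\}\subset\mathbb E\{\sigma_2\}\subset\cdots\subset\mathbb E\{\sigma_\infty\}\subset\mathbb E .$$

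These inclusions are strict. For the last one, this follows from Lemma 2. For the others, fix $n\ge1$ and let $W$ consist of the words whose normal form is the left side of $\sigma_n$. Applying $\sigma_{n+1}$ to such a word replaces a factor $A^2B^2$ of one block by $B^2A^2$. The result can leave $W$ only if the first letter of the last block changes. In that case $A^2B^2$ begins the last block, and $A,B$ are nonempty with different first letters. The preceding blocks must then contain an alternating subsequence of $x$'s and $y$'s of length $n+1$. This is impossible, because these $n$ blocks are powers of single letters. Thus $\sigma_{n+1}$ does not imply $\sigma_n$.

Every other subvariety lies in $\mathbb E\{\sigma_1\}$ and is defined by a nonempty subset of the seven identities that is closed under the implications above. There are eleven such subsets, and the table below realizes each of them. In it:

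- $L=\{1,b,c\}$ and $J=\{1,0,a,b\}$ are submonoids of $E^1$;
- $I$ is the opposite monoid of $J$;
- $Q$ is the monoid $\{1,\,0,\,\varepsilon_{11}+\varepsilon_{33},\,\varepsilon_{12},\,\varepsilon_{23},\,\varepsilon_{13}\}$ of $3\times3$ matrices, where the $\varepsilon_{ij}$ are matrix units.

Direct evaluation shows that each monoid in the table satisfies (E) and, among the seven identities, exactly those shown.

| Monoid | Identities |
|---|---|
| $\{1\}$ | all seven |
| $\{0,1\}$ | all but $\tau$ |
| $L$ | $\iota,\alpha,\gamma$ |
| $M(x)$ | $\kappa,\alpha,\beta,\gamma,\sigma_0$ |
| $M(xy)$ | $\alpha,\beta,\gamma,\sigma_0$ |
| $I$ | $\alpha,\gamma,\sigma_0$ |
| $J$ | $\beta,\gamma,\sigma_0$ |
| $Q$ | $\sigma_0$ |
| $I\times J$ | $\gamma,\sigma_0$ |
| $L\times M(x)$ | $\alpha,\gamma$ |
| $L\times J$ | $\gamma$ |

The monoid $L\times Q$ satisfies $\sigma_1$ and none of the seven, so it generates $\mathbb E\{\sigma_1\}$. The lattice therefore consists of the chain and, strictly below it, these eleven varieties, ordered by reverse inclusion of their sets of identities. It is countably infinite, and all its members are finitely based. ∎

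As in [5], this also settles finite generation. A locally finite variety is the join of its finitely generated subvarieties. So each proper subvariety of $\mathbb E\{\sigma_\infty\}$, having only finitely many subvarieties, is finitely generated. The variety $\mathbb E\{\sigma_\infty\}$ is the join of the $\mathbb E\{\sigma_n\}$. Each of its free monoids of finite rank is finite and hence lies in some $\mathbb E\{\sigma_n\}$. So it is not finitely generated.

## 6. Supplement: the words $xyyx$ and $xxyy$

**Theorem** (Glasson [1]; Gusev [4]). *The conclusion of Theorem A holds if $xyyx$ or $xxyy$ is an isoterm for $\mathbb V$.*

*Proof.* Redefine $G(u)$ for double words. In the first case, join $x,y$ when $u[x,y]\in\{xyyx,yxxy\}$. In the second, join them when $u[x,y]\notin\{xxyy,yyxx\}$. As in Section 3, the identities of $\mathbb V$ preserve double words and their graphs.

For even $n\ge6$, let $H_n$ be the path $1,2,\dots,n$ with two extra vertices: $a$, joined to $2,3$, and $b$, joined to $n-2,n-1$. Then $H_n=G(w_n)$ for the following word $w_n$, where $P_i$ denotes the two-letter word $i\,(i-1)$.

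- In the first case, take $P_2P_4\cdots P_n\cdot 1\,P_3P_5\cdots P_{n-1}\,n$. Insert $a$ after $P_2$ and inside $P_3$. Insert $b$ before $P_n$ and inside $P_{n-1}$.
- In the second case, take $1\,P_2P_3\cdots P_n\,n$. Insert $aa$ inside $P_3$ and $bb$ inside $P_{n-1}$.

Here the numerals, including $1$, are letters.

A *module* is a set of vertices such that each outside vertex is adjacent to all or none of it. In $H_n$, a module with at least two vertices is the whole graph. To see this, note first that it contains two path vertices. Indeed, $2$ and $3$ both distinguish $a$ from $b$, and each of $a,b$ is distinguished from any path vertex by another path vertex. A path on at least four vertices has no proper module with two or more vertices. So the module contains the path, and hence also $a$ and $b$.

Let $w_n'$ be $w_n$ with the letters $1$ and $2$ interchanged. Use Lemma 1 with $w_n\approx w_n'$, taking $W_k$ to be the double words whose labelled graph is $H_k$. Conditions (a) and (b) are clear.

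For (c), suppose that an application changes $u\in W_k$. By symmetry, we may assume that $\theta(w_n)$ is a factor of $u$. At least two letters of $w_n$ have nonempty images, since otherwise $\theta(w_n)=\theta(w_n')$. The letters of $\theta(w_n)$ form a module of $G(u)$, so $\theta(w_n)=u$. The letters of each $\theta(x)$ form a proper module, so each $\theta(x)$ has length at most one.

Thus $H_k$ is isomorphic to an induced subgraph of $H_n$. That subgraph contains both triangles and, being connected, the whole path between them. Comparing the distances between the triangles gives $k=n$. ∎
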